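\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\NT}{\mathbf{N}_T}

\title[A short proof of well-posedness for the magnetic Hartree equation]
{The Hartree equation near a magnetic Fermi sea: A short proof of well-posedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Dong's local well-posedness theorem for
perturbations of a Fermi sea under the two-dimensional Hartree equation with a
constant magnetic field. The main step is a collapsing estimate for the density,
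originally deduced from refined bounds on associated Laguerre polynomials. After a
partial Fourier transform the linear flow is a rotation of a plane, and the estimate
becomes a trace inequality on a circle, which follows from the fundamental theorem of
calculus. The argument controls $3/2$ derivatives of the density, where fewer than
$5/4$ were controlled before, and this exponent is optimal.
\end{abstract}
\maketitle

\section{Introduction}

An electron confined to a plane and subject to a perpendicular magnetic field of
strength $b>0$ has kinetic momentum and Hamiltonian
\[
    L=(L_1,L_2)=-i\nabla-\frac b2x^\perp,\qquad H=L_1^2+L_2^2-b,
\]
where $x=(x^1,x^2)$ and $x^\perp=(-x^2,x^1)$. In the Hartree approximation, a gas of
such electrons with pair potential $v$ is described by an operator $\gamma$ on
$L^2(\R^2)$, which we identify with its kernel. It evolves by
\begin{equation}\label{hartree}
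    i\,\partial_t\gamma=[H+\rho_\gamma*v,\gamma],\qquad
    \rho_\gamma(t,x)=\gamma(t,x,x).
\end{equation}
For infinitely many electrons $\gamma$ is not of trace class. Without a magnetic
field, this regime was investigated by Lewin and Sabin \cite{LS15} and by Chen, Hong
and Pavlovi\'c \cite{CHP17}. The magnetic problem was taken up by Dong \cite{Dong},
who perturbed the kernels
\begin{equation}\label{sea}
    \bar\Pi_\phi(x,y)=\phi(x-y)\,e^{-ib\,x^\perp\cdot y/2}.
\end{equation}
For radial $\phi$ these are stationary states of constant density. They include the
Fermi seas obtained by filling finitely many Landau levels, as well as the
Fermi--Dirac states. The perturbation $Q=\gamma-\bar\Pi_\phi$ obeys
\begin{equation}\label{perturbed}
    i\,\partial_tQ=[H+\rho_Q*v,Q]+[\rho_Q*v,\bar\Pi_\phi],\qquad Q(0)=Q_0.
\end{equation}
Let $\bar L=i\nabla-\frac b2x^\perp$ and $\bar H=\bar L_1^2+\bar L_2^2-b$ be the
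complex conjugates of $L$ and $H$, and put $U(t)=e^{-it(H_x-\bar H_y)}$. We call $Q$ a
mild solution of Equation \eqref{perturbed} if
\begin{equation}\label{mild}
    Q(t)=U(t)Q_0-i\int_0^tU(t-\tau)\,[\rho_Q*v,Q+\bar\Pi_\phi](\tau)\,d\tau .
\end{equation}

We work with the norms of \cite{Dong}.

\begin{definition}
For $\phi\in L^2(\R^2)$ and $\gamma\in L^2(\R^2\times\R^2)$ set
\[
    \|\phi\|_*=\big\|\langle H\rangle^{1/2}\langle\bar H\rangle^{1/2}\phi\big\|_{L^2},
    \qquad
    \|\gamma\|_{\cH}=\big\|\langle H_x\rangle^{1/2}\langle\bar H_y\rangle^{1/2}
    \gamma\big\|_{L^2_xL^2_y},
\]
and let $\cH$ be the Hilbert space of kernels with $\|\gamma\|_{\cH}<\infty$. Let
$I_T=[0,T]$ and $S=\{(q,r):\frac1q+\frac1r=\frac12,\ 2\le r\le4\}$. The space $\NT$
consists of those $Q\in L^\infty(I_T;\cH)$ for which
\[
    \|Q\|_{\NT}=\sup_{(q,r)\in S}\big\|\langle H_x\rangle^{1/2}
    \langle\bar H_y\rangle^{1/2}Q\big\|_{L^q_{I_T}L^r_xL^2_y\,\cap\,L^q_{I_T}L^r_yL^2_x}
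    +\big\|\langle\nabla\rangle^{9/8}\rho_Q\big\|_{L^2_{I_T}L^2_x}<\infty .
\]
\end{definition}

The density of a kernel in $\cH$ is well defined by Lemma \ref{diagonal} below. Our
aim is a simple proof of the following result.

\begin{theorem}\label{main}
Let $v\in L^1(\R^2)$, let $\phi$ be radial with $\|\phi\|_*<\infty$, and let
$Q_0\in\cH$. There is a constant $c_b>0$, depending only on $b$, such that if
\begin{equation}\label{time}
    0<T\le\frac\pi b,\qquad
    T^{1/2}\|v\|_{L^1}\big(\|Q_0\|_{\cH}+\|\phi\|_*\big)\le c_b,
\end{equation}
then Equation \eqref{perturbed} has exactly one mild solution $Q\in\NT$. Moreover
$Q\in C(I_T;\cH)$ and $\langle\nabla\rangle^{3/2}\rho_Q\in L^2_{I_T}L^2_x$, and the map
$Q_0\mapsto Q$ is Lipschitz from the set of data satisfying \eqref{time} into $\NT$.
\end{theorem}

\begin{remark}
Existence in $\NT$ for small $T$, under the same hypotheses, is
\cite[Theorem 1]{Dong}. The additional regularity of $\rho_Q$ is a by-product of the
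present proof.
\end{remark}

The difficulty lies in the density, of which the norm of $\NT$ requires more than one
derivative. These derivatives are gained by averaging in time.

\begin{theorem}[Collapsing Estimate]\label{collapsing}
For every $\gamma_0\in\cH$,
\begin{equation}\label{collapse}
    \big\|\langle\nabla\rangle^{3/2}\rho_{U(t)\gamma_0}\big\|_{L^2_{[0,\pi/b]}L^2_x}
    \lesssim_b\|\gamma_0\|_{\cH}.
\end{equation}
\end{theorem}

\begin{remark}
In \cite[Theorem 2]{Dong} this is proved with any exponent below $5/4$ in place of
$3/2$. No exponent above $3/2$ is possible; see Section \ref{sharp}.
\end{remark}

For the Laplacian, estimates of this kind are obtained from the space-time Fourier
transform \cite{KM08,CHP17}, and the exponent $3/2$ matches the one in
\cite[Section 3]{CHP17}. In the magnetic case, the only earlier proof known to us is
Dong's. It expands $\gamma_0$ in pairs of Landau levels, expresses the density of each
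piece through associated Laguerre polynomials, and sums the pieces with the help of
Krasikov's uniform bound \cite{Kra07}. The Strichartz part of the norm is handled
there by the metaplectic representation and the Keel--Tao theorem.

We use none of these tools, and we prove \eqref{collapse} without decomposing
$\gamma_0$. A partial Fourier transform turns $\gamma_0$ into a function $F$ on
$\R^2\times\R^2$ for which
\[
    \widehat{\rho_{U(t)\gamma_0}}(\xi)=F(\xi,R_{2bt}\xi),
\]
where $R_\theta$ is the rotation through the angle $\theta$. Integration over one
period is therefore integration of $|F(\xi,\eta)|^2$ over the circle $|\eta|=|\xi|$.
The norm of $\cH$ controls $|\eta|F$ and $\eta\cdot\nabla_\eta F$ in $L^2$, so one
integration along rays finishes the proof. Apart from basic real and functional
analysis, the only facts we quote in proving Theorems \ref{main} and \ref{collapsing}
are the completeness of the Hermite functions and the Sobolev embeddings in $\R^2$.

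Several ingredients are borrowed. The function $F$ is the Fourier--Wigner transform of
the whole kernel in suitable linear coordinates, and it is classical that quadratic
Hamiltonians act on this transform by linear substitutions \cite{Fol89}. The
coordinates reflect the familiar splitting into guiding center and cyclotron motion.
For related kinetic points of view see \cite{BW18} on the magnetized Vlasov equation
and \cite{GM26} on velocity averaging for the magnetic Wigner equation. Our proof of
the $L^4$ Strichartz estimate adapts the tensor-square idea of Foschi \cite{Fos07} and
of Hundertmark and Zharnitsky \cite{HZ06}, which Gon\c calves \cite{Gon19} combined
with eigenfunction expansions. That estimate is known for $H$, with the same constant
\cite{KL20}. Finally, the contraction scheme follows \cite{CHP17,Dong}, and the
product estimates, including the treatment of $\bar\Pi_\phi$, are adapted from
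\cite{Dong}.

Section \ref{notation} fixes notation and Section \ref{properties} collects what we
need about $H$. The linear estimates, including Theorem \ref{collapsing}, are proved
in Section \ref{linear}, and Theorem \ref{main} in Section \ref{nonlinear}.
Section \ref{conclusion} and the appendix contain complements on which the two
theorems do not depend.

\section{Notation}\label{notation}

We write $\|\cdot\|$ for the $L^2$ norm in all space variables,
$\langle a\rangle=(1+|a|^2)^{1/2}$, $\nabla^\perp=(-\partial_2,\partial_1)$ and
$I=[0,\pi/b]$. The Fourier transform is
$\hat f(\xi)=\frac1{2\pi}\int_{\R^2}e^{-ix\cdot\xi}f(x)\,dx$, and $W^s$ is the Sobolev
space with norm $\|\langle\nabla\rangle^sf\|$. Unless otherwise indicated, constants
in $\lesssim$ and $\sim$ depend only on $b$.

A subscript $x$ or $y$ shows the variable in which an operator acts. Thus
$L_x\bar L_y\gamma$ is the array of the four functions $L_{x,j}\bar L_{y,k}\gamma$.
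Vectors and arrays carry the Euclidean norm.

The Schwartz space is $\cS$. We denote by $\cE(\R^d)\subset\cS(\R^d)$ the space of
functions $P(x)e^{-b|x|^2/4}$ with $P$ a polynomial. It is dense in $L^2(\R^d)$ by the
completeness of the Hermite functions, and $\cE(\R^4)=\cE(\R^2)\otimes\cE(\R^2)$.

\section{Properties of $H$}\label{properties}

We begin with the textbook description of the Landau levels. The only pointwise
information needed about the eigenfunctions is their value at the origin.

\begin{lemma}\label{landau}
There is an orthonormal basis $\{e_{kj}\}_{k,j\ge0}$ of $L^2(\R^2)$ whose linear span
is $\cE(\R^2)$ and which satisfies
\[
    He_{kj}=2bk\,e_{kj},\qquad \bar He_{kj}=2bj\,e_{kj},\qquad
    |e_{kj}(0)|^2=\frac b{2\pi}\,\delta_{kj}.
\]
\end{lemma}

\begin{proof}
Let $z=x^1+ix^2$ and $D=L_2-iL_1=-2\partial_{\bar z}-\frac b2z$, and let $\bar D$ be
its complex conjugate. Then $H=D^*D$, $\bar H=\bar D^*\bar D$ and
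$[D,D^*]=[\bar D,\bar D^*]=2b$, while $D,D^*$ commute with $\bar D,\bar D^*$. Both $D$
and $\bar D$ annihilate the unit vector $e_{00}=(b/2\pi)^{1/2}e^{-b|z|^2/4}$. Hence
the functions
\[
    e_{kj}=\frac{(D^*)^k(\bar D^*)^je_{00}}{\sqrt{(2b)^{k+j}k!\,j!}}
    =\sqrt{\frac b{2\pi}}\;
    \frac{e^{b|z|^2/4}\,(2\partial_z)^k(2\partial_{\bar z})^je^{-b|z|^2/2}}
         {\sqrt{(2b)^{k+j}k!\,j!}}
\]
are orthonormal and have the stated eigenvalues. The polynomial factor of $e_{kj}$ is
a nonzero multiple of $\bar z^kz^j$ plus terms of lower degree, so the span is
$\cE(\R^2)$. By the power series of $e^{-bz\bar z/2}$, the last numerator equals
$(-2b)^kk!\,\delta_{kj}$ at $z=0$.
\end{proof}

In particular, $\cE(\R^4)$ is dense in $\cH$ and invariant under $U(t)$, and $U(t)$ is
a strongly continuous unitary group on $\cH$. Likewise $\cE(\R^2)$ is dense for the
norm $\|\cdot\|_*$.

For Schwartz functions, integration by parts gives
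$\|Lf\|^2=\langle(H+b)f,f\rangle\ge b\|f\|^2$, the same for $\bar L$, and
$\|L_x\bar L_y\gamma\|^2=\langle(H_x+b)(\bar H_y+b)\gamma,\gamma\rangle$. Since
$2bk+b\sim\langle2bk\rangle$, it follows that
\begin{equation}\label{norms}
    \|\gamma\|_{\cH}\sim\|L_x\bar L_y\gamma\|
    \gtrsim\|L_x\gamma\|+\|\bar L_y\gamma\|+\|\gamma\|.
\end{equation}
The components of $L$ commute with those of $\bar L$ even when they act in the same
variable, so in the same way
\begin{equation}\label{normsphi}
    \|\phi\|_*\sim\|L\bar L\phi\|\gtrsim\|L\phi\|+\|\bar L\phi\|.
\end{equation}
Finally, $\partial_j|f|^2=2\operatorname{Re}(\bar f\,iL_jf)$ because the vector
potential is real. This yields the diamagnetic inequalities
\begin{equation}\label{dia}
    \big|\partial_j|f|^2\big|\le2|f|\,|L_jf|,\qquad
    \big|\nabla|f|\big|\le|Lf|\quad\text{a.e.},
\end{equation}
which hold for $\bar L$ as well.

\section{Strichartz and Collapsing Estimates}\label{linear}

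The pairs in $S$ lie between $(\infty,2)$ and $(4,4)$, so the Strichartz estimate can
be obtained by squaring the solution.

\begin{proposition}\label{strichartz}
For $K\in L^2(\R^4)$ and $(q,r)\in S$, the norms of $U(t)K$ in $L^q_IL^r_xL^2_y$ and
in $L^q_IL^r_yL^2_x$ are at most $\|K\|$.
\end{proposition}

\begin{proof}
For $g\in\cE(\R^2)$, Lemma \ref{landau} and the orthogonality of the functions
$e^{-2ibkt}$ on $I$ give
\begin{equation}\label{point}
    \int_I\big|(e^{-itH}g)(0)\big|^2dt
    =\frac12\sum_k|\langle g,e_{kk}\rangle|^2\le\frac12\|g\|^2.
\end{equation}
Let $f\in\cE(\R^2)$ and $u=e^{-itH}f$, and put
\[
    w(t,p,p')=u(t,x)\,u(t,x'),\qquad
    x=\frac{p+p'}{\sqrt2},\quad x'=\frac{p-p'}{\sqrt2}.
\]
Then $w(t)\in\cE(\R^4)$. As the vector potential is linear, we have
$L_x=(L_p+L_{p'})/\sqrt2$ and $L_{x'}=(L_p-L_{p'})/\sqrt2$, whence
$H_x+H_{x'}=H_p+H_{p'}$. Thus $w(t)=e^{-itH_p}e^{-itH_{p'}}w(0)$. Using the unitarity
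of $e^{-itH_p}$, and then \eqref{point} for each $p$, we find
\[
    \int_I\!\int|u|^4\,dx\,dt
    =\frac12\int_I\!\int|w(t,p,0)|^2\,dp\,dt
    =\frac12\int\!\!\int_I\big|\big(e^{-itH_{p'}}w(0)\big)(p,0)\big|^2\,dt\,dp
    \le\frac14\|f\|^4.
\]
This bound extends to all $f\in L^2$ by density. By the unitarity of $e^{it\bar H_y}$
and Minkowski's inequality,
\[
    \|U(t)K\|_{L^4_IL^4_xL^2_y}=\|e^{-itH_x}K\|_{L^4_IL^4_xL^2_y}
    \le\|e^{-itH_x}K\|_{L^2_yL^4_IL^4_x}\le\|K\|.
\]
The case $(\infty,2)$ is unitarity, and H\"older's inequality gives the pairs in
between. To exchange $x$ and $y$, apply the result to $\overline{K(y,x)}$.
\end{proof}

We turn to the density. Its low frequencies require no averaging in time.

\begin{lemma}\label{diagonal}
For $\gamma\in\cS(\R^4)$ we have $\|\rho_\gamma\|\lesssim\|\gamma\|_{\cH}$. Hence
$\gamma\mapsto\rho_\gamma$ extends uniquely to a bounded map $\cH\to L^2(\R^2)$.
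\end{lemma}

\begin{proof}
By \eqref{dia}, the supremum of $|f|^2$ on a line parallel to the $j$-th axis is at
most the integral of $|f|^2+|L_jf|^2$ over that line, and likewise with $\bar L_j$.
Applying this in the first and then in the fourth argument of $\gamma$, we get
\[
    |\gamma(x^1,x^2,x^1,x^2)|^2\le\sum_{m,n\in\{0,1\}}\int_{\R^2}
    \big|(L_{x,1}^m\bar L_{y,2}^n\gamma)(\sigma,x^2,x^1,\sigma')\big|^2
    \,d\sigma\,d\sigma'.
\]
Integrate in $x^1,x^2$ and use \eqref{norms}.
\end{proof}

For the high frequencies we pass to the variables $X=(x+y)/2$ and $Y=x-y$. For
$\xi,\eta\in\R^2$ define
\begin{equation}\label{transform}
    \cV\gamma(\xi,\eta)=\frac1{2\pi}\int_{\R^2}e^{-iX\cdot(\xi+\eta)/2}\,
    \gamma\Big(X+\frac Y2,X-\frac Y2\Big)\,dX,\qquad Y=\frac{(\eta-\xi)^\perp}b .
\end{equation}
This is the Fourier transform in $X$ composed with invertible linear changes of
variables. So $\cV$ is a bijection of $\cS(\R^4)$, and
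\begin{equation}\label{plancherel}
    \|\cV\gamma\|=b\,\|\gamma\|,\qquad \cV\gamma(\xi,\xi)=\widehat{\rho_\gamma}(\xi).
\end{equation}

\begin{lemma}\label{rotation}
Let $L^\pm=L_x\pm\bar L_y$ and $\Lambda=L_{x,1}\bar L_{y,2}-L_{x,2}\bar L_{y,1}+ib$.
If $\gamma\in\cS(\R^4)$ and $F=\cV\gamma$, then $U(t)\gamma\in\cS(\R^4)$ and
\[
    \cV(L^-\gamma)=\eta F,\qquad
    \cV(\Lambda\gamma)=-ib\,\eta\cdot\nabla_\eta F,\qquad
    \cV(U(t)\gamma)(\xi,\eta)=F(\xi,R_{2bt}\eta).
\]
\end{lemma}

\begin{proof}
In the new variables, $L^-=-i\nabla_X-\frac b2Y^\perp$ and
$L^+=-2i\nabla_Y-bX^\perp$. In \eqref{transform}, the operator $-i\nabla_X$ becomes
multiplication by $(\xi+\eta)/2$, and $bY^\perp=\xi-\eta$. Also, applying
$\nabla_\eta^\perp$ to \eqref{transform} amounts to applying
$\frac1b\nabla_Y-\frac i2X^\perp$ to $\gamma$. Therefore
\begin{equation}\label{intertwine}
    \cV L^-=\eta\,\cV,\qquad \cV L^+=-2ib\,\nabla_\eta^\perp\cV .
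\end{equation}
Since $L_x$ commutes with $\bar L_y$ and $[L_1,L_2]=ib=-[\bar L_1,\bar L_2]$,
expanding the products gives
\[
    L^-_1L^+_2-L^-_2L^+_1=2\Lambda,\qquad L^-_1L^+_1+L^-_2L^+_2=H_x-\bar H_y.
\]
By \eqref{intertwine}, $\cV$ turns the first of these operators into
$-2ib\,\eta\cdot\nabla_\eta$. It turns the second into
$-2ib\,\eta\cdot\nabla^\perp_\eta=2ib\,\partial_\theta$, where $\theta$ is the polar
angle of $\eta$. So for $\gamma\in\cE(\R^4)$ the smooth function $\cV(U(t)\gamma)$ is
annihilated by $\partial_t-2b\,\partial_\theta$, and hence equals
$F(\xi,R_{2bt}\eta)$. This identity extends to $\gamma\in\cS(\R^4)$ by continuity in
$L^2$, and it shows that $U(t)\gamma\in\cS(\R^4)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{collapsing}]
By density and Lemma \ref{diagonal}, we may assume $\gamma_0\in\cS(\R^4)$. Let
$F=\cV\gamma_0$ and $\rho(t)=\rho_{U(t)\gamma_0}$. Lemma \ref{rotation} and
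\eqref{plancherel} give
\begin{equation}\label{circle}
    \hat\rho(t,\xi)=F(\xi,R_{2bt}\xi).
\end{equation}
For $f\in\cS(\R^2)$ and $a\ge0$, the fundamental theorem of calculus along rays shows
that
\[
    a^3\int_{\mathbb S^1}|f(a\omega)|^2\,d\omega
    \le2\int_{\mathbb S^1}\int_a^\infty\lambda^3\,|f(\lambda\omega)|\,
       |\omega\cdot\nabla f(\lambda\omega)|\,d\lambda\,d\omega
    \le2\int_{\R^2}|\eta f|\,|\eta\cdot\nabla f|\,d\eta .
\]
As $t$ runs through $I$, the point $R_{2bt}\xi$ goes once around the circle of radius
$|\xi|$. Taking $f=F(\xi,\cdot)$ and $a=|\xi|$, we obtain
\begin{align*}
    \int_I\big\||\nabla|^{3/2}\rho(t)\big\|^2dt
    &=\frac1{2b}\int_{\R^2}|\xi|^3\int_{\mathbb S^1}
      \big|F(\xi,|\xi|\omega)\big|^2\,d\omega\,d\xi\\
    &\le\frac1b\,\|\eta F\|\,\|\eta\cdot\nabla_\eta F\|
     =\|L^-\gamma_0\|\,\|\Lambda\gamma_0\|,
\end{align*}
where the last equality is again Lemma \ref{rotation} with \eqref{plancherel}. Both
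factors are $\lesssim\|\gamma_0\|_{\cH}$ by \eqref{norms}. Since also
$\|\rho(t)\|\lesssim\|\gamma_0\|_{\cH}$ by Lemma \ref{diagonal}, the estimate
\eqref{collapse} follows.
\end{proof}

\section{Well-Posedness of the System}\label{nonlinear}

Both interaction terms can be estimated at a fixed time.

\begin{lemma}\label{product}
If $V\in W^{9/8}$, $Q\in\cH$ and $\|\phi\|_*<\infty$, then
\[
    \|[V,Q]\|_{\cH}\lesssim\|V\|_{W^{9/8}}\|Q\|_{\cH},\qquad
    \|[V,\bar\Pi_\phi]\|_{\cH}\lesssim\|V\|_{W^1}\|\phi\|_* .
\]
\end{lemma}

\begin{proof}
Taking the commutator with $V$ multiplies a kernel by $V(x)-V(y)$. We have
$W^{9/8}\subset L^\infty$, and for every $\psi\in L^2(\R^2)$, radial or not,
\begin{equation}\label{hs}
    \|V(x)\bar\Pi_\psi\|=\|V(y)\bar\Pi_\psi\|=\|V\|\,\|\psi\|.
\end{equation}
So both commutators are continuous bilinear maps into $L^2(\R^4)$, and by density it
suffices to treat Schwartz functions $V$, $Q$ and $\phi$.

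For $f\in\cS(\R^2)$, the embedding $W^1\subset L^{16}$ applied to $|f|$ and
\eqref{dia} give $\|f\|_{L^{16}}\lesssim\|Lf\|$. Since $L(Vf)=VLf-i(\nabla V)f$ and
$W^{1/8}\subset L^{16/7}$,
\[
    \|L(Vf)\|\le\|V\|_{L^\infty}\|Lf\|+\|\nabla V\|_{L^{16/7}}\|f\|_{L^{16}}
    \lesssim\|V\|_{W^{9/8}}\|Lf\|.
\]
Take $f=(\bar L_{y,k}Q)(\cdot,y)$, square, integrate in $y$ and sum over $k$. By
\eqref{norms}, this bounds $V(x)Q$ in $\cH$ as required. The term $V(y)Q$ is treated
in the same way with $\bar L$ in place of $L$.

Differentiating \eqref{sea} gives $L_x\bar\Pi_\phi=\bar\Pi_{L\phi}$ and
$\bar L_y\bar\Pi_\phi=-\bar\Pi_{\bar L\phi}$. Hence
\[
    L_{x,j}\bar L_{y,k}[V,\bar\Pi_\phi]
    =-\big(V(x)-V(y)\big)\bar\Pi_{L_j\bar L_k\phi}
     +i(\partial_jV)(x)\,\bar\Pi_{\bar L_k\phi}
     -i(\partial_kV)(y)\,\bar\Pi_{L_j\phi},
\]
and the second bound follows from \eqref{hs}, \eqref{norms} and \eqref{normsphi}.
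\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $T\le\pi/b$. The space $\NT$ is complete: a Cauchy sequence converges in
$L^\infty(I_T;\cH)$, and by Lemma \ref{diagonal} and Fatou's lemma the norm of $\NT$
is lower semicontinuous under this convergence.

\smallskip
1. \emph{The linear estimate.} For $G\in L^1(I_T;\cH)$, the function
\[
    \Psi(t)=U(t)Q_0-i\int_0^T\mathbf 1_{\{\tau<t\}}\,
    U(t)\big(U(-\tau)G(\tau)\big)\,d\tau
\]
lies in $C(I_T;\cH)$ and is a superposition of free solutions cut off in time. The
weight $\langle H_x\rangle^{1/2}\langle\bar H_y\rangle^{1/2}$ commutes with $U(t)$. So
Proposition \ref{strichartz}, Theorem \ref{collapsing} and Minkowski's inequality in
$\tau$ give
\begin{equation}\label{duhamel}
    \|\Psi\|_{\NT}+\|\rho_\Psi\|_{L^2(I_T;W^{3/2})}
    \le C_1\big(\|Q_0\|_{\cH}+\|G\|_{L^1(I_T;\cH)}\big),
\end{equation}
where $C_1\ge1$ depends only on $b$.

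\smallskip
2. \emph{The contraction.} Let $G(Q)=[\rho_Q*v,Q+\bar\Pi_\phi]$, and let $\Phi(Q)$ be
the right side of \eqref{mild}. Then $G(0)=0$ and
\[
    G(Q)-G(Q')=[\rho_{Q-Q'}*v,Q+\bar\Pi_\phi]+[\rho_{Q'}*v,Q-Q'].
\]
By Young's inequality and the Cauchy--Schwarz inequality in time,
\[
    \|\rho_Q*v\|_{L^1(I_T;W^{9/8})}\le T^{1/2}\|v\|_{L^1}\|Q\|_{\NT}.
\]
Thus Lemma \ref{product} shows that $G$ maps $\NT$ into $L^1(I_T;\cH)$, and together
with \eqref{duhamel} it yields
\begin{equation}\label{lipschitz}
    \|\Phi(Q)-\Phi(Q')\|_{\NT}\le C_2T^{1/2}\|v\|_{L^1}
    \big(\|Q\|_{\NT}+\|Q'\|_{\NT}+\|\phi\|_*\big)\|Q-Q'\|_{\NT},
\end{equation}
where $C_2$ depends only on $b$. Take $c_b=(8C_1C_2)^{-1}$. Under \eqref{time}, $\Phi$
has Lipschitz constant at most $1/2$ on the ball
$\|Q\|_{\NT}\le2C_1\|Q_0\|_{\cH}$. It maps this ball into itself because
$\|\Phi(0)\|_{\NT}\le C_1\|Q_0\|_{\cH}$. The fixed point is a mild solution, and
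Step 1 gives its continuity and the stated regularity of $\rho_Q$. If $Q'$ is the
solution so constructed from another datum $Q_0'$ satisfying \eqref{time}, then
\eqref{duhamel} and \eqref{lipschitz} give
$\|Q-Q'\|_{\NT}\le2C_1\|Q_0-Q_0'\|_{\cH}$.

\smallskip
3. \emph{Uniqueness.} Let $Q,Q'\in\NT$ be any two mild solutions with the same datum,
and suppose they agree on $[0,t_0]$ for some $t_0\in[0,T)$. Then $G(Q)-G(Q')$ vanishes
there, so \eqref{lipschitz} holds on $[0,\min(t_0+\delta,T)]$ with $\delta^{1/2}$ in
place of $T^{1/2}$. For small $\delta>0$, independent of $t_0$, this forces $Q=Q'$ on
the longer interval. Starting from $t_0=0$, finitely many steps reach $T$.
\end{proof}

\section{Conclusion}\label{conclusion}

Theorem \ref{main} rests on the rotation formula \eqref{circle} and the product rule.
The nonlinear estimate used only the norms of $Q$ in $L^\infty(I_T;\cH)$ and of
$\rho_Q$ in $L^2(I_T;W^{9/8})$, so Proposition \ref{strichartz} serves only to place
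the solution in $\NT$. By the argument of Step 1, any other Strichartz bound for
$U(t)$, such as those for $4<r<\infty$ in \cite{Dong}, passes to the solution on the
same time interval. The potential $v$ entered only through Young's inequality, so it
may be any finite measure, including the contact interaction $v=\delta$. We have not
addressed the questions of lower regularity and of global existence raised in
\cite{Dong}.

\section{Appendix}

\subsection{Optimality of the Exponent}\label{sharp}
For $\kappa\in\R^2$ with $|\kappa|\ge2$, let
$\gamma_0(x,y)=e^{i\kappa\cdot x}e_{00}(x)e_{00}(y)$. Then
$\|\gamma_0\|_{\cH}\lesssim|\kappa|$ by \eqref{norms}, and a Gaussian integral gives
\[
    |\cV\gamma_0(\xi,\eta)|
    =\frac1{2\pi}\exp\Big(-\frac{|\xi-\kappa|^2+|\eta-\kappa|^2}{4b}\Big).
\]
If $|\xi-\kappa|\le1$ and $0\le t\le(b|\kappa|)^{-1}$, then
$|R_{2bt}\xi-\kappa|\le3$, so $|\hat\rho(t,\xi)|\gtrsim1$ by \eqref{circle}. For
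$c\ge0$ it follows that
\[
    \big\||\nabla|^c\rho_{U(t)\gamma_0}\big\|_{L^2_IL^2_x}
    \gtrsim_{b,c}|\kappa|^{c-1/2}.
\]
Letting $|\kappa|\to\infty$, we see that \eqref{collapse} fails for every exponent
$c>3/2$.

\subsection{Fractional Weights}
Besides the bound improved in Theorem \ref{collapsing}, \cite[Theorem 2]{Dong}
contains an $L^2_IL^2_x$ bound for the density with weights of order $s>1/2$. This one
holds even at a fixed time:
\[
    \|\rho_\gamma\|\lesssim_{b,s}
    \big\|\langle H_x\rangle^{s/2}\langle\bar H_y\rangle^{s/2}\gamma\big\|,
    \qquad s>\tfrac12 .
\]
We may assume $s\le1$. On the line,
$\sup|f|\lesssim_s\|\langle-i\partial-a\rangle^sf\|$ uniformly in $a\in\R$, by the
Cauchy--Schwarz inequality in frequency. The potential in $L_j$ is constant on lines
parallel to the $j$-th axis, so the proof of Lemma \ref{diagonal} gives
$\|\rho_\gamma\|\lesssim_s
\|\langle L_{x,1}\rangle^s\langle\bar L_{y,2}\rangle^s\gamma\|$. Now $L_1^2\le H+b$
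and $\bar L_2^2\le\bar H+b$ as forms. The claim follows from the L\"owner--Heinz
inequality, which states that $0\le A\le B$ implies $A^s\le B^s$ for $0<s\le1$. The
same proof works with $H_y$ in place of $\bar H_y$, and $U(t)$ preserves either
weighted norm.

\end{document}
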